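# Bi-Lipschitz classification of Alexandrov spaces with a torus action of cohomogeneity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corro, Núñez-Zimbrón and Zarei classified isometric $T^2$-actions on closed orientable Alexandrov 4-spaces up to equivariant homeomorphism. We classify effective isometric $T^{n-2}$-actions on compact Alexandrov $n$-spaces for every $n\ge3$, orientable or not, with or without boundary. The classification is up to equivariant *bi-Lipschitz* homeomorphism. In particular, every such space is equivariantly bi-Lipschitz to a smooth Riemannian orbifold. For every $n\ge5$ this fails for $T^{n-3}$-actions, even topologically.

## 1. Introduction

Let $T=\mathfrak t/\Lambda$ be a torus of dimension $k\ge1$, written multiplicatively, with quotient map $\exp:\mathfrak t\to T$. Put $n=k+2$. An **admissible space** is a compact connected $n$-dimensional Alexandrov space with an effective isometric $T$-action. It may be non-orientable and may have boundary.

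### Previous results

Orlik and Raymond [OR] classified $T^2$-actions on closed orientable 4-manifolds, and Kim [Ki] treated non-orientable ones. Kim, McGavran and Pak [KMP] treated simply connected manifolds of higher dimension. Haefliger and Salem [HaS] studied smooth torus actions on orbifolds. Locally standard actions on manifolds and pseudomanifolds are classified in [KK] and [KoK].

For Alexandrov spaces, Galaz-García and Searle [GS] treated cohomogeneity one. For admissible spaces with no assumption on the sign of the curvature, the best results I know are these.

* Núñez-Zimbrón [NZ] classified the closed ones with $n=3$.
* Corro, Núñez-Zimbrón and Zarei [CNZ] classified the closed orientable ones with $n=4$, and showed that they are equivariantly homeomorphic to orbifolds.

Both classifications are topological. They rest on Perelman's stability theorem, whose bi-Lipschitz version was claimed but never published (see [FMY]).

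### Weighted surfaces

A **label** is a subgroup of $T$ that is trivial, of order two, or a circle. Let $B$ be a compact connected surface with interior $B^\circ$. A **labelling** consists of a finite set $V\subset\partial B$ of *vertices* and a label for each *edge*, that is, each component of $\partial B\setminus V$. The labels on the two sides of a vertex must differ.

A **divisor** assigns to each $b\in B^\circ$ and each local orientation at $b$ a vector $v_b\in\Lambda\otimes\mathbb Q$. The vector changes sign with the orientation and vanishes for all but finitely many $b$. A divisor is **principal** if all $v_b$ lie in $\Lambda$ and, in addition,

* $\sum v_b=0$ with respect to a global orientation, if $B$ is closed and orientable;
* $\sum v_b\in2\Lambda$, if $B$ is closed and non-orientable.

A **weighted surface** is a surface $B$ with a labelling and a class of divisors modulo principal ones. An **isomorphism** is a homeomorphism preserving these data. In Section 3 we make the orbit space of an admissible space into a weighted surface. The labels are isotropy groups, and the divisor class encodes the Seifert invariants and the Euler class.

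### New results

**Theorem 1.**

**(a)** *For admissible spaces $X$ and $Y$ the following are equivalent:*

1. *the weighted surfaces $X/T$ and $Y/T$ are isomorphic;*
2. *$X$ and $Y$ are equivariantly homeomorphic;*
3. *$X$ and $Y$ are equivariantly bi-Lipschitz homeomorphic.*

**(b)** *Every bi-Lipschitz isomorphism $X/T\to Y/T$ lifts to an equivariant bi-Lipschitz homeomorphism $X\to Y$.*

**(c)** *Every weighted surface arises from an admissible space that is a smooth Riemannian orbifold with totally geodesic, possibly empty, boundary.*

*Hence every admissible space is equivariantly bi-Lipschitz to a smooth Riemannian orbifold.*

**Corollary 2.** *An admissible space is a topological manifold, possibly with boundary, if and only if the two labels at each vertex intersect trivially. It is then equivariantly bi-Lipschitz to a smooth Riemannian manifold.*

**Corollary 3.** *Let admissible spaces $X_i$, with a common lower curvature bound and equicontinuous actions, converge equivariantly and without collapse to a compact space $X$. Then for large $i$ the space $X_i$ is equivariantly bi-Lipschitz to $X$, under a suitable identification of the limit group with $T$.*

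I do not claim that the constants in Corollary 3 are independent of $i$.

**Proposition 4.** *For each $n\ge5$ there is a closed Alexandrov $n$-space with an effective isometric $T^{n-3}$-action that is not homeomorphic to any orbifold.*

The classification and orbifold theorems of [CNZ] correspond to (1)$\Leftrightarrow$(2) and (c) when $k=2$, $B$ is orientable and all labels are circles. Theorem 1 removes the restrictions on dimension, orientability and boundary. To my knowledge its bi-Lipschitz conclusion is new even for the spaces in [NZ] and [CNZ].

**Explicit invariants.** Homeomorphisms of $B$ can permute finitely many interior points, and the boundary circles, arbitrarily. If $B$ is orientable, they reverse all orientations or none. If $B$ is non-orientable, they can reverse the orientation at each point and each boundary circle separately. So a weighted surface amounts to the following list.

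* The topological type of $B$.
* For each boundary circle, a cyclic word of labels.
* The multiset of torsion elements $a_b=\exp v_b\ne1$.
* If $B$ is closed and orientable, the vector $e=\sum v_b$, subject only to $\exp e=\prod a_b$.
* If $B$ is closed and non-orientable, the class of $\sum(v_b-\tilde a_b)$ in $\Lambda/(2\Lambda+\sum_{a_b^2=1}\mathbb Z\,2v_b)$. Here $\tilde a$ is a logarithm of $a$ or $a^{-1}$, fixed once for each such pair, with $\tilde1=0$. Local orientations are chosen so that $v_b-\tilde a_b\in\Lambda$.

The list is taken up to the orientation reversals just described.

**Method.** Sections 3 and 4 are topological and follow the scheme of Seifert, [OR] and [CNZ]. The metric argument has three steps. Section 5 determines the metric on each orbit, up to a uniform factor, from the isotropy groups. Section 6 constructs angle coordinates with sharp Lipschitz bounds near the singular orbits. Section 7 glues the resulting local maps.

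## 2. Background

We use basic Alexandrov geometry [BGP] freely, including hinge comparison and the following facts.

Geodesics do not branch, so an isometry that is trivial on a nonempty open set is trivial. If geodesics issuing from a fixed point converge to a nonconstant geodesic, their directions converge. A space of curvature $\ge1$ has at most two points in dimension $0$. It is a segment or a circle of length at most $2\pi$ in dimension $1$, and it has finite fundamental group in higher dimensions.

For an isometric action of a compact Lie group, the orbit space is an Alexandrov space and the orbit map is a submetry. Thus rectifiable paths lift to paths of the same length. Principal orbits are dense [GG].

We also use four further results.

**(F1) Slice theorem** ([HS, Theorem B], [GS, Proposition 4]). Let a compact Lie group $G$ act isometrically on an Alexandrov space $N$. The space $\nu_p$ of directions normal to the orbit $Gp$ has curvature $\ge1$ and dimension $\dim N-\dim Gp-1$. A small tube about $Gp$ is equivariantly homeomorphic to $G\times_{G_p}\mathrm{Cone}(\nu_p)$.

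If $G$ is abelian and acts effectively, then $G_p$ acts effectively on $\nu_p$, since an element acting trivially on $\nu_p$ fixes the whole tube.

**(F2) Gradient flows** [Pt, §2]. A $\lambda$-concave function on a compact Alexandrov space has a unique gradient flow $\Phi_t$, $t\ge0$, and $\Phi_t$ is $e^{\lambda t}$-Lipschitz. This applies to $\frac12d(S,\cdot)^2$ for a nonempty closed set $S$.

**(F3) Concave functions** ([Pe], [Ka, Lemma 4.2]; see also [Ne]). Let pointed Alexandrov spaces $(Z_i,z_i)$ with a common lower curvature bound converge without collapse to $(Z,z)$. Then for some $R>0$ and all large $i$ there are uniformly Lipschitz $(-1)$-concave functions $f_i$ on the $R$-balls about $z_i$. They converge uniformly to a function $f$ whose only maximum point is $z$.

**(F4) Surfaces.** A compact 2-dimensional Alexandrov space $B$ is bi-Lipschitz to a smooth compact Riemannian surface with smooth boundary.

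This is a case of a theorem of Belenkiy and Burago [BB, Theorem 1]. It says that homeomorphic compact surfaces of bounded integral curvature are bi-Lipschitz equivalent, provided that their boundaries have turn of finite variation and that no point has total angle zero. Our $B$ qualifies. Its double has curvature bounded below, hence bounded integral curvature [AZ, M]. Its boundary is convex, so has turn of finite variation. Every space of directions has positive length.

## 3. The weighted orbit surface

**Lemma 5.** *Let a compact abelian Lie group $A$ act effectively and isometrically on a space $N$ of curvature $\ge1$.*

*(a) If $\dim N=\dim A$, then either $A=1$ and $N$ has two points, or $A\cong1,\mathbb Z_2,S^1$ and the action is simply transitive.*

*(b) If $\dim N=\dim A+1$, then one of the following holds.*

* *$N$ is a circle and $A$ is a finite group of rotations.*
* *$N\cong(A\times[0,1])/\!\sim$, where the two ends are divided by subgroups $K_1,K_2$, each isomorphic to $1$, $\mathbb Z_2$ or $S^1$, and $A=K_1K_2$.*

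*Proof.* (a) This is clear in dimension zero. Otherwise $N$ is connected. The principal isotropy group is trivial, because $A$ is abelian and acts effectively. A free orbit has full dimension, so it is open by (F1) and equals $N$. Thus $N\cong A$ is a torus. Its fundamental group is infinite, so it is a circle.

(b) For $\xi\in N$ we have $\dim\nu_\xi=\dim A_\xi$, so (a) applies to the isotropy actions. By (F1), $N/A$ is a compact connected 1-manifold. The action is free over its interior, and the isotropy group over an endpoint is $1$, $\mathbb Z_2$ or $S^1$.

If $N/A$ is a circle, then $N$ is a principal $A$-bundle over it, and $\pi_1N$ is infinite. Hence $N$ is a circle on which $A$ acts freely, and so by rotations.

If $N/A$ is an interval, a shortest path between the two end orbits is a section. This gives $N\cong(A\times[0,1])/\!\sim$. The map $N\to A/K_1K_2$, $[g,t]\mapsto[g]$, is onto, so its target is a torus. The identity component of $A$ surjects onto this torus by a homomorphism that factors through $N$. If the torus had positive dimension, then $\pi_1N$ would be infinite and $\dim N\ge2$, which is impossible. So $A=K_1K_2$. ∎

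Let $X$ be admissible, with orbit map $\pi:X\to B$. Write $T_b$ for the isotropy group over $b\in B$. For $p\in\pi^{-1}(b)$ and $H=T_b$ we have $\dim\nu_p=\dim H+1$. By (F1) and Lemma 5(b), the orbit has a neighbourhood of one of two forms.

**(I)** $T\times_H\mathbb C$, where $H$ is finite cyclic and acts faithfully by rotations.

**(II)** $(T\times[0,\infty)^2)/\!\sim$, where $T$ is divided by a label $K_i$ over the side $\{x_i=0\}$, and by $H=K_1K_2$ over the origin.

So $B$ is a compact surface, and the action is free over all but finitely many points of $B^\circ$. The points of type (II) with $K_1\neq K_2$ form a finite set $V$. The isotropy groups define a labelling with vertex set $V$.

**The divisor class.** Let $P\subset B^\circ$ be a nonempty finite set containing all interior points with $T_b\ne1$. Put $B'=B^\circ\setminus P$. This surface has the homotopy type of a graph, so the principal $T$-bundle over it has a section $s$.

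For $b\in B^\circ$, the tube (I) retracts to $T/T_b$. Its fundamental group is therefore $\exp^{-1}(T_b)\subset\Lambda\otimes\mathbb Q$. The identification is canonical, since orbit maps determine it on the finite-index subgroup $\Lambda$. Let $v_b$ be the class of the image under $s$ of a small positively oriented loop about $b$. This defines a divisor $\operatorname{div}s$ supported in $P$.

Any other section has the form $us$ with $u:B'\to T$, and $\operatorname{div}(us)-\operatorname{div}s$ lists the winding vectors of $u$ about the points of $P$. Consider the exact sequence
$$[B',T]=H^1(B';\Lambda)\to H^2(B^\circ,B';\Lambda)\to H^2(B^\circ;\Lambda).$$
The last group is $0$ if $\partial B\neq\emptyset$. For closed $B$ it is $\Lambda$ or $\Lambda/2\Lambda$, according to orientability, and the last map is summation. So the divisors of maps $u$ are exactly the principal divisors supported in $P$.

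Enlarging $P$ only adds zeros. Hence the class of $\operatorname{div}s$ is an invariant of equivariant homeomorphism. Moreover, **every representative supported in $P$ is the divisor of a section over $B'$.**

In (I), let $m=|H|$, and let $a\in H$ be the generator acting by $e^{-2\pi i/m}$. For any $v$ with $\exp v=a$, the formula
$$re^{i\theta}\mapsto[\exp(\theta v/2\pi),\,re^{i\theta/m}]\tag{1}$$
defines a section over the punctured plane with $v_b=v$. It follows that $\exp v_b$ generates $T_b$ for every section. In particular, the weighted surface determines all isotropy groups.

## 4. Realization: proof of Theorem 1(c)

Let $B$ be a weighted surface, and choose a representative divisor with support $P$. Give $B$ a smooth structure with corners exactly at $V$, and a metric that is flat near $\partial B$, with geodesic edges meeting at right angles. Such a collar can be assembled from Euclidean rectangles along the edges and squares at the vertices.

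Start with $T\times(B\setminus P)$. Over each edge divide $T$ by the label, and over each vertex by the product of the two labels. For $b\in P$, let $a=\exp v_b$ have order $m$ and act on the unit disc $\mathbb D$ by $e^{-2\pi i/m}$. Attach $T\times_{\langle a\rangle}\mathbb D$ equivariantly, matching the section (1) with the section $\{1\}\times(B\setminus P)$ near $b$. Call the resulting compact $T$-space $M$. It is a smooth manifold over $B^\circ$.

For a label $K\cong1,\mathbb Z_2,S^1$, let $C_K$ be $[0,\infty),\mathbb R,\mathbb C$ respectively, with the standard action. Near an edge, use the distance $x$ to the edge and the arclength $y$ along it. The map $(g,x,y)\mapsto[g,x,y]$ identifies $M$ locally with the smooth manifold $(T\times_KC_K)\times\mathbb R$.

Near a vertex, use the distances $x_1,x_2$ to the two edges. The map $(g,x_1,x_2)\mapsto[g,x_1,x_2]$ identifies $M$ locally with
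$$(T\times C_{K_1}\times C_{K_2})/(K_1\times K_2),\qquad (k_1,k_2)(g,z_1,z_2)=(gk_1^{-1}k_2^{-1},k_1z_1,k_2z_2).\tag{2}$$
This action is free except at $z_1=z_2=0$, where the stabilizer is isomorphic to $K_1\cap K_2$. That group is finite because $K_1\ne K_2$. So (2) is a smooth orbifold. At most one $K_i$ is trivial, and in that case (2) is a manifold with smooth boundary.

The polar decompositions $C_K\setminus\{0\}=K\times(0,\infty)$ show that all these charts are smoothly compatible.

By averaging, choose an invariant Riemannian metric that is a product near $\partial M$. Locally, $M$ is a finite isometric quotient of a Riemannian manifold, with a uniform lower curvature bound. So $M$ is an Alexandrov space by [BGP]. By construction it has the given labelling and divisor class. ∎

## 5. The metric on the orbits

Fix a flat metric on $T$. Let $|g|$ be the distance from $g$ to $1$, and $|g|_K$ the distance from $g$ to a closed subgroup $K$. We write $\lesssim$ and $\asymp$ for inequality and two-sided inequality up to positive constants. The constants may depend on the spaces and charts, but not on variable points or group elements.

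**Lemma 6.** *Let a closed subgroup $A\subset T$ act continuously and isometrically on a compact Alexandrov space $N$ of positive dimension. Then $d(x,gx)\lesssim|g|$ for $x\in N$ and $g\in A$.*

*Proof.* First fix $x$. Choose finitely many points $q_a\ne x$, each joined to $x$ by a unique geodesic, whose directions are $\pi/12$-dense in $\Sigma_x$. If $q$ is close to $q_a$, every geodesic $[xq]$ makes an angle less than $\pi/12$ with $[xq_a]$. By hinge comparison there is therefore $\varepsilon>0$ with the following property. Whenever $d(x,y)<\varepsilon$, there is an index $a$ such that
$$d(q,y)\le d(q,x)-\tfrac12d(x,y)\quad\text{for all $q$ with }d(q,q_a)<\varepsilon .$$

Choose $\eta>0$ so that elements with $|g|\le\eta$ move every point by less than $\varepsilon$. For $0<|g|\le\eta$, apply the inequality to $y=gx$ and $q=g^{-j}q_a$, where $0\le j\le\eta/|g|$. It gives
$$d(q_a,g^{j+1}x)\le d(q_a,g^jx)-\tfrac12d(x,gx).$$
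Summing over $j$ yields $d(x,gx)\le2\operatorname{diam}(N)\,|g|/\eta$. This also holds trivially for $|g|>\eta$.

To make the constant independent of $x$, consider the sets
$$N_m=\{x:d(x,gx)\le m|g|\text{ for all }g\in A\}.$$
They are closed and invariant, and they cover $N$. By Baire's theorem, some $N_m$ contains a tube about an orbit $Ap$.

The gradient flow $\Phi_t$ of $\frac12d(Ap,\cdot)^2$ is equivariant and Lipschitz by (F2). Along a unit-speed shortest path $\gamma$ from $Ap$, it satisfies $\Phi_t(\gamma(r))=\gamma(e^tr)$ as long as the right side is defined. So for large $t$ it maps the tube onto $N$. The bound then holds everywhere, with $m$ multiplied by the Lipschitz constant of $\Phi_t$. ∎

Now let $X$ be admissible. Since $T$ is abelian, the **displacement**
$$\delta_b(g)=d(x,gx),\qquad x\in\pi^{-1}(b),$$
depends only on $b$ and $g$. It satisfies $\delta_b(g^{-1})=\delta_b(g)$ and $\delta_b(gh)\le\delta_b(g)+\delta_b(h)$.

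**Lemma 7.** *For all $b,b_0\in B$ and $h\in T_{b_0}$ we have $\delta_b(h)\lesssim d(b,b_0)\,|h|$.*

*Proof.* Assume $b\neq b_0$. Take a shortest path from the orbit $b_0$ to the orbit $b$, starting at $p$ in the direction $\xi\in\nu_p$. Hinge comparison gives $\delta_b(h)\lesssim d(b,b_0)\,\angle(\xi,h\xi)$. It remains to show that $\angle(\xi,h\xi)\lesssim|h|$ uniformly in $b_0$.

Only finitely many isotropy groups occur, so this is clear when $T_{b_0}$ is finite. At the finitely many vertices it follows from Lemma 6 applied to $\nu_p$.

In the remaining case, $b_0$ lies on an edge whose label $K$ is a circle. By Lemma 5, $K$ fixes a point $\xi_0\in\nu_p$ and acts simply transitively on the space of directions of $\nu_p$ at $\xi_0$. That space is a circle of length at most $2\pi$. So $h=e^{i\theta}\in K$, with $|\theta|\le\pi$, moves each direction at $\xi_0$ by at most $|\theta|$. Hinge comparison in $\nu_p$ gives $\angle(\xi,h\xi)\le\pi|\theta|\lesssim|h|$. ∎

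Lower bounds come from the next lemma. Strictly concave functions are used in a similar way in [HS] and [H].

**Lemma 8.** *Let $\Gamma\subset T$ be a closed subgroup. Let $x_i\in X$ and $r_i\in(0,1]$ satisfy $\operatorname{diam}(\Gamma x_i)=o(r_i)$. Then, along a subsequence, $\Gamma$ has fixed points $y_i$ with $d(x_i,y_i)=o(r_i)$.*

*Proof.* Pass to a subsequence with $(r_i^{-1}X,x_i)\to(Z,z)$. There is no collapse, by the Bishop–Gromov inequality. Take $R,f_i,f$ from (F3). On the closed $R/4$-neighbourhood of $\Gamma x_i$ in $r_i^{-1}X$, put
$$\hat f_i=\min_{\gamma\in\Gamma}f_i\circ\gamma .$$
This function is invariant and $(-1)$-concave. We have $\hat f_i\le f_i$ and $\hat f_i(x_i)\to f(z)$, so its maximum points converge to $z$. For large $i$, a geodesic between two maximum points therefore stays in the domain. Strict concavity shows that the maximum point $y_i$ is unique, so it is fixed by $\Gamma$. ∎

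**Lemma 9.** *Let $1=G_0\subset G_1\subset\dots\subset G_m=T$ be closed subgroups, and let $0<r_1\le\dots\le r_m\le1$ be functions on a set $S\subset B$. Suppose that, for some $c>0$, all $i$ and all $b\in S$:*

*(a) $\delta_b(g)\lesssim r_i(b)|g|$ for $g\in G_i$;*

*(b) $T_{b'}\subset G_{i-1}$ whenever $d(b,b')<c\,r_i(b)$.*

*Then $\delta_b(g)\asymp\sum_{i=1}^m r_i(b)\,|g|_{G_{i-1}}$ for $b\in S$ and $g\in T$.*

*Proof.* Fix $i$ and write $K=G_{i-1}$, $r=r_i$. We first show that
$$\delta_b(g)\gtrsim r(b)\,|g|_K\qquad(g\in G_i).\tag{3}$$
Choose $\eta>0$ such that $|g^j|_K=j|g|_K$ whenever $j\geq 1$ and $j|g|_K\le2\eta$. This is possible because $T/K$ is a flat torus. Since $\delta_b(g^j)\le j\delta_b(g)$, it suffices to prove $\delta_b(g)\gtrsim r(b)$ for $g\in G_i$ with $|g|_K\ge\eta$.

Suppose this fails. Then there are $b_l\in S$ and $g_l\to g$ in $G_i$, with $g\notin K$ and $\delta_{b_l}(g_l)=o(r(b_l))$. By (a), the functions $\delta_{b_l}/r(b_l)$ are uniformly Lipschitz on $G_i$. They tend to zero at $g$, hence at each power of $g$, hence uniformly on $\Gamma=\overline{\langle g\rangle}$. By Lemma 8, along a subsequence $g$ fixes an orbit at distance $o(r(b_l))$ from $b_l$. This contradicts (b) and proves (3).

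For $g\in G_i$, write $g=g_0g'$ with $g'\in G_{i-1}$ and $|g_0|=|g|_{G_{i-1}}$. By (a) and (3),
$$\delta_b(g_0)\lesssim r_i|g_0|\lesssim\delta_b(g).$$
The triangle inequality now gives
$$\delta_b(g)\asymp r_i|g|_{G_{i-1}}+\delta_b(g').$$
For $j<i$, the quantities $r_j|g'|_{G_{j-1}}$ and $r_j|g|_{G_{j-1}}$ differ by at most $r_i|g_0|$. Induction on $i$ therefore gives $\delta_b(g)\asymp\sum_{j\le i}r_j|g|_{G_{j-1}}$ for $g\in G_i$. ∎

**Charts.** Fix $P$ and $B'=B^\circ\setminus P$ as in Section 3. For each $b_0\in B$ choose open neighbourhoods $U\subset\overline U\subset\hat U$, with $\hat U\cap(P\cup V)\subset\{b_0\}$, as follows.

* If $b_0\in B^\circ$, take $\hat U\subset B^\circ$ and let $U$ be a disc of diameter less than $1$.
* If $b_0\in\partial B$, take bi-Lipschitz coordinates $(x_1,x_2):\hat U\to[0,2)^2$ centred at $b_0$, and let $U=[0,1)^2$. These exist by (F4), since a half-plane is bi-Lipschitz to a quadrant. Let $K_i$ be the label of the side $\{x_i=0\}$. If $b_0$ is not a vertex, then $K_1=K_2$.

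Write $H=T_{b_0}$ and $U'=U\cap B'$.

**Proposition 10.** *For $b\in U'$ and $g\in T$ we have, in an interior chart,*
$$\delta_b(g)\asymp|g|_H+d(b,b_0)\,|g|,$$
*and in a boundary chart,*
$$\delta_b(g)\asymp|g|_H+x_2|g|_{K_1}+x_1|g|_{K_2}+\min(x_1,x_2)\,|g|.$$

*Proof.* In an interior chart, apply Lemma 9 to $1\subset H\subset T$ with scales $d(b,b_0)\le1$.

In a boundary chart, assume by symmetry that $x_1\le x_2$. Apply Lemma 9 to $1\subset K_1\subset H\subset T$ with scales $x_1\le x_2\le1$. The extra term $x_1|g|_{K_2}$ is at most $x_1|g|$.

In both cases hypothesis (a) follows from Lemmas 6 and 7. For (b), take $c$ small, so that the $c$-ball about $b$ lies in $\hat U$. In an interior chart, the ball of radius $c\,d(b,b_0)$ misses $b_0$. In a boundary chart, the ball of radius $cx_2$ misses the side $\{x_2=0\}$, and the ball of radius $cx_1$ misses both sides. ∎

## 6. Angle coordinates

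For each chart we choose characters $\chi_1,\dots,\chi_k$ of $T$ and functions $\rho_1,\dots,\rho_k:U'\to(0,1]$.

* Take $k-\dim H$ independent characters that are trivial on $H$, each with $\rho=1$.
* If $K_1=K_2$ is a circle, add a character that is nontrivial on it, with $\rho=\min(x_1,x_2)$.
* If $K_1\ne K_2$, then for each $K_i$ that is a circle add a character that is nontrivial on $K_i$ and trivial on the other label, with $\rho=x_i$.

Write $\chi_j(\exp v)=e^{i\ell_j(v)}$. The $\ell_j$ form a basis of $\mathfrak t^*$. For $b\in U'$ we have
$$\delta_b(g)\gtrsim\rho_j(b)\,|\chi_j(g)-1|,\qquad \delta_b(\exp v)\lesssim\sum_j\rho_j(b)\,|\ell_j(v)|.\tag{4}$$
The first inequality follows from Proposition 10, because $|\chi(g)-1|\lesssim|g|_K$ when $\chi$ is trivial on $K$. For the second, expand $v$ in the dual basis and apply Proposition 10 to each term. The dual vector of a character added for $K_i$ is tangent to $K_i$, since all the other characters are trivial on $K_i$.

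A **$\chi$-phase** over an open set $O\subset B$ is a continuous map $w:\pi^{-1}(O)\to S^1\subset\mathbb C$ with $w(gx)=\chi(g)w(x)$.

For a map $f$, let $\operatorname{Lip}f(x)$ be the infimum of its Lipschitz constants on neighbourhoods of $x$. We identify functions on $B$ with invariant functions on $X$. This preserves $\operatorname{Lip}$, because $\pi$ is a submetry.

**Lemma 11.** *Suppose $r>0$ and $\delta_b(g)\ge r|\chi(g)-1|$ for all $g$. Then there is a $3/r$-Lipschitz $\chi$-phase over the $r/4$-ball about $b$.*

*Proof.* Fix $p\in\pi^{-1}(b)$. The function $gp\mapsto\chi(g)$ is well defined and $1/r$-Lipschitz on the orbit. Extend its real and imaginary parts to obtain a $\sqrt2/r$-Lipschitz function $z_0:X\to\mathbb C$. The average
$$z(x)=\int_T\chi(g)^{-1}z_0(gx)\,dg$$
satisfies $z(gx)=\chi(g)z(x)$. It has the same Lipschitz bound and the same values on the orbit. So $|z|>1/2$ over the ball, and $z/|z|$ is the required phase. ∎

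The domains of these phases shrink near $\partial B$. The next proposition patches infinitely many of them without losing the bound.

**Proposition 12.** *After shrinking the interior charts, each chart has $\chi_j$-phases $w_j$ over $U\cap B^\circ$ with $\operatorname{Lip}w_j\lesssim1/\rho_j$.*

*Proof.* In an interior chart $\rho_j=1$, and (4) holds at $b_0$ by continuity. Apply Lemma 11 at $b_0$.

In a boundary chart, fix $j$ and write $\chi=\chi_j$, $\rho=\rho_j$ and $Q=(0,1)^2$. The function $\rho$ is positive, 1-Lipschitz and concave on $Q$.

Take a Whitney cover of $Q$ by convex sets
$$O_\alpha=Q\cap\{|x-b_\alpha|<\varepsilon\rho(b_\alpha)\},$$
locally finite and of bounded multiplicity. Take a subordinate smooth partition of unity with $|d\phi_\alpha|\lesssim1/\rho$. For small $\varepsilon$, (4) and Lemma 11 give $\chi$-phases $w_\alpha$ over $O_\alpha$ with $\operatorname{Lip}w_\alpha\lesssim1/\rho$.

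The ratios $w_\beta/w_\alpha$ are invariant, so they are Lipschitz functions on $O_\alpha\cap O_\beta$. The $L^\infty$ forms $\theta_{\alpha\beta}=d\arg(w_\beta/w_\alpha)$ are closed as distributions. They satisfy
$$|\theta_{\alpha\beta}|\lesssim1/\rho,\qquad \theta_{\alpha\beta}+\theta_{\beta\gamma}=\theta_{\alpha\gamma}.$$
Put $\eta_\alpha=\sum_\beta\phi_\beta\theta_{\alpha\beta}$ on $O_\alpha$. Then $|\eta_\alpha|\lesssim1/\rho$ and $\eta_\alpha-\eta_\beta=\theta_{\alpha\beta}$. Hence the forms $d\eta_\alpha=\sum_\beta d\phi_\beta\wedge\theta_{\alpha\beta}$ agree on overlaps. They define a form $q\,dx_1\wedge dx_2$ on $Q$, with $q$ Borel and $|q|\lesssim\rho^{-2}$.

Let $o$ be the centre of $Q$. The Poincaré formula
$$\omega_x=\Big(\int_0^1t\,q\big(o+t(x-o)\big)\,dt\Big)\,\iota_{x-o}(dx_1\wedge dx_2)$$
gives $d\omega=q\,dx_1\wedge dx_2$. For locally bounded $q$ this holds in the sense of distributions, by mollification and dominated convergence. Concavity of $\rho$ yields the key estimate
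$$|\omega_x|\lesssim\int_0^1\frac{dt}{\big((1-t)\rho(o)+t\rho(x)\big)^2}=\frac1{\rho(o)\rho(x)} .$$

Thus $\eta_\alpha-\omega$ is a closed form on the convex set $O_\alpha$, of size $\lesssim1/\rho$. It equals $du_\alpha$ for a Lipschitz function $u_\alpha$ with $\operatorname{Lip}u_\alpha\lesssim1/\rho$. The phases $\tilde w_\alpha=e^{iu_\alpha}w_\alpha$ satisfy the required bound, and
$$d\arg(\tilde w_\beta/\tilde w_\alpha)=\theta_{\alpha\beta}+\eta_\beta-\eta_\alpha=0 .$$
Their ratios therefore form a cocycle of constants in $S^1$. Since $Q$ is simply connected, this cocycle is a coboundary. After multiplication by constants, the $\tilde w_\alpha$ patch to a phase over $Q$. ∎

**Lemma 13.** *Let $F$ be a continuous map from a metric space to $\pi^{-1}(U')$. Then, pointwise,*
$$\operatorname{Lip}F\lesssim\operatorname{Lip}(\pi\circ F)+\sum_j(\rho_j\circ\pi\circ F)\,\operatorname{Lip}(w_j\circ F).$$

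*Proof.* Let $x,x'$ be close to a point $x_0\in\pi^{-1}(U')$, with images $b,b'$. Evaluate $\rho_j$ at $\pi(x_0)$. Choose $g$ with $d(x,gx')=d(b,b')$.

The action is free at $x_0$, so $g\to1$ as $x,x'\to x_0$. We can thus write $g=\exp v$ with all $|\ell_j(v)|\le\pi$. Then
$$|\ell_j(v)|\lesssim|\chi_j(g)-1|=|w_j(gx')-w_j(x')|\lesssim \frac{d(b,b')}{\rho_j}+|w_j(x)-w_j(x')|.$$
By (4),
$$d(x,x')\le d(b,b')+\delta_{b'}(g)\lesssim d(b,b')+\sum_j\rho_j\,|w_j(x)-w_j(x')|.$$
The constants do not depend on $x_0$, so the lemma follows. ∎

## 7. Lifting: proof of Theorem 1(b)

Identify $X/T$ and $Y/T$ with one weighted surface $B$ by the given isomorphism. The two quotient metrics are then comparable.

Choose a representative divisor and a nonempty finite set $P\subset B^\circ$ containing its support. Let $X'$ and $Y'$ be the preimages of $B'=B^\circ\setminus P$. By Section 3 there are sections $s_X,s_Y$ over $B'$ with this same divisor. They define an equivariant homeomorphism
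$$F_0:X'\to Y',\qquad F_0(g\,s_X(b))=g\,s_Y(b).$$
We correct $F_0$ in each chart and glue the corrections by a partition of unity, as Haefliger and Salem [HaS] do in the smooth category.

Cover $B$ by finitely many charts $U_\alpha$ with distinct centres, such that Proposition 12 holds for both spaces. The isotropy groups of $X$ and $Y$ agree, so we use the same $\chi_j$ and $\rho_j$ for both. Denote the phases by $w_j^X$ and $w_j^Y$. By Proposition 10,
$$\delta^X_b(g)\asymp\delta^Y_b(g)\qquad(b\in B',\ g\in T).\tag{5}$$

**Step 1: local corrections.** In the chart $U_\alpha$, consider
$$R_\alpha=\Big(\frac{w_j^X\circ s_X}{w_j^Y\circ s_Y}\Big)_{j=1}^k:\ U'_\alpha\to(S^1)^k .$$
We claim that $R_\alpha$ is trivial on $\pi_1$. The set $U'_\alpha$ is simply connected unless the centre $b_0$ lies in $P$, in which case it is a punctured disc. In that case $w_j^X$ and $w_j^Y$ are defined on whole tubes about the central orbits. By equivariance, both induce the homomorphism $\ell_j/2\pi$ on the fundamental group $\exp^{-1}(T_{b_0})$. The two sections have the same vector $v_{b_0}$, so the winding numbers cancel. This proves the claim.

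The map $\mathfrak t\to(S^1)^k$, $v\mapsto(e^{i\ell_j(v)})_j$, is a covering. So $R_\alpha$ lifts to a continuous map $f_\alpha:U'_\alpha\to\mathfrak t$. Put $F_\alpha=\exp(f_\alpha)F_0$ over $U_\alpha'$. Then $w_j^Y\circ F_\alpha=w_j^X$, and Proposition 12 and Lemma 13 give
$$\operatorname{Lip}F_\alpha\lesssim1 .$$

**Step 2: overlaps.** Fix $\alpha$, and let $\ell_j,\rho_j,w_j$ refer to that chart. For $\beta\ne\alpha$ put $h_{j\beta}=\ell_j(f_\beta-f_\alpha)$ on $U'_\alpha\cap U'_\beta$. This function is continuous, and
$$e^{ih_{j\beta}}=(w_j^Y\circ F_\beta)/w_j^X.$$
Hence
$$\operatorname{Lip}h_{j\beta}\lesssim1/\rho_j.\tag{6}$$

We claim also that, for each compact $L\subset U_\alpha\cap U_\beta$,
$$|h_{j\beta}|\lesssim1/\rho_j\quad\text{on }L\cap B'.\tag{7}$$
It suffices to prove this near each $b_1\in L$. The charts have distinct centres, so $b_1\notin P$. If $b_1\in B'$, continuity suffices.

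If $b_1\in\partial B$, take a neighbourhood $O\subset U_\alpha\cap U_\beta$ of $b_1$ that is convex in the coordinates of $U_\alpha$. Fix $o\in O\cap B'$. On the segment from $o$ to $b\in O\cap B'$, concavity gives
$$\rho_j\ge\min(\rho_j(o),\rho_j(b))\ge\rho_j(o)\rho_j(b).$$
Integrating (6) along this segment proves (7).

**Step 3: gluing.** Let $\psi_\beta$ be a Lipschitz partition of unity on $B$, with compact supports in the $U_\beta$. Define an equivariant homeomorphism
$$F=\exp\Big(\sum_\beta\psi_\beta f_\beta\Big)F_0:\ X'\to Y'.$$
Over the open set $\{\psi_\alpha>0\}\cap B'$ we have
$$w_j^Y\circ F=e^{iu_j}w_j^X,\qquad w_j^X\circ F^{-1}=e^{-iu_j}w_j^Y,\qquad u_j=\sum_{\beta\neq\alpha}\psi_\beta h_{j\beta}.$$
Apply (6), and (7) with $L=\operatorname{supp}\psi_\alpha\cap\operatorname{supp}\psi_\beta$. They give $\operatorname{Lip}u_j\lesssim1/\rho_j$ on this set. There are finitely many charts, so Lemma 13 yields
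$$\operatorname{Lip}F\lesssim1\ \text{ on }X',\qquad\operatorname{Lip}F^{-1}\lesssim1\ \text{ on }Y'.\tag{8}$$

**Step 4: the global bound.** Let $x,x'\in X'$ lie over $b,b'$. By (F4), $b$ and $b'$ can be joined inside $B'$ by a path of length $\lesssim d(b,b')$. Lift it to a path of the same length starting at $x$. The lift lies in $X'$ and ends at some point $gx'$. Then
$$\delta^X_{b'}(g)\lesssim d(x,x'),\qquad d(Fx,gFx')\lesssim d(x,x').$$
The first estimate is the triangle inequality, and the second follows from (8). By (5),
$$d(Fx,Fx')\le d(Fx,gFx')+\delta^Y_{b'}(g)\lesssim d(x,x').$$

The same argument applies to $F^{-1}$. Since $X'$ and $Y'$ are dense, $F$ extends to an equivariant bi-Lipschitz homeomorphism $X\to Y$ covering the identity of $B$. ∎

## 8. The remaining proofs

**Proof of Theorem 1(a).** The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) follows from Section 3.

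Assume (1). By (F4), regard both orbit spaces as smooth Riemannian surfaces, with metrics comparable to the quotient metrics. A homeomorphism of compact smooth surfaces is isotopic, relative to any finite set, to a diffeomorphism (see [FM, §1.4]). Apply this to the given isomorphism, relative to the vertices and the support of a representative divisor.

Such an isotopy does not change the induced maps on edges or on local orientations at these points. The resulting diffeomorphism is therefore a bi-Lipschitz isomorphism of weighted surfaces. Part (b) gives (3). ∎

**Proof of Corollary 2.** By Theorem 1 we may replace the space by the model $M$ of Section 4. If $K_1\cap K_2=1$ at every vertex, the actions in (2) are free and $M$ is a smooth manifold.

Suppose instead that $\Gamma=K_1\cap K_2\ne1$ at some vertex. The labels are then two circles, or a circle and its subgroup of order two. Near a point over this vertex, $M$ is homeomorphic to $\mathbb R^{n-m}\times\mathbb R^m/\Gamma$, where $m=4$ or $3$ and $\Gamma$ acts freely on $S^{m-1}$. The local homology in degree $n-m+2$ is $H_1(S^{m-1}/\Gamma)\cong\Gamma$. A manifold has no torsion in its local homology, so $M$ is not a manifold. ∎

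**Proof of Corollary 3.** Under these hypotheses, Harvey [H, Theorem A] proves that the limit group is isomorphic to $T$ and that $X_i$ is equivariantly homeomorphic to $X$ for large $i$. Apply Theorem 1(a). ∎

**Proof of Proposition 4.** Give $\mathbb{CP}^2$ the Fubini–Study metric of curvature $\ge1$, and let $\operatorname{Susp}$ denote spherical suspension. The space $\operatorname{Susp}(\mathbb{CP}^2)\times T^{n-5}$ is a closed Alexandrov $n$-space with an effective isometric action of $T^2\times T^{n-5}$.

Over a suspension point, its rational local homology in degree $n-2$ is $H_2(\mathbb{CP}^2;\mathbb Q)\ne0$. For a finite group $\Gamma\subset O(n)$, the rational local homology of $\mathbb R^n/\Gamma$ vanishes below degree $n$, by transfer. So the space is not homeomorphic to an orbifold. ∎
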